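\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ss}{{\mathbb S}}
\newcommand{\acal}{{\mathcal A}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inj}{\operatorname{inj}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Edge Kuznecov-Weyl asymptotics]{Kuznecov-Weyl asymptotics on totally
geodesic submanifolds by rescaling the frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zelditch's asymptotic formula for the edge
Kuznecov-Weyl sums of a totally geodesic submanifold $H^d$ of a compact
Riemannian manifold $M^n$. The smoothed sums are written as absolutely
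convergent integrals over frequencies and expanded by Taylor's formula, so that
no degenerate critical point has to be analyzed. The published statement needs
two corrections. One exponent in the leading coefficient has the wrong sign.
Also, when the geodesic flow of $H$ is aperiodic, a second term must be
subtracted before the remainder becomes $o(\lambda^{\frac{n+d}{2}-1})$. We show
that this term is non-zero on flat tori.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be a compact, embedded, totally geodesic submanifold of dimension $d$
in a compact Riemannian manifold $(M,g)$ of dimension $n$. Neither has a
boundary, and $1\le d<n$. Fix orthonormal bases $\{\phi_j\}$ of $L^2(M)$ and
$\{e_k\}$ of $L^2(H)$ with
$$-\Delta_M\phi_j=\lambda_j^2\phi_j,\qquad -\Delta_He_k=\mu_k^2e_k,
\qquad \lambda_j,\mu_k\ge0,$$
and write $\gamma_H$ for restriction to $H$. Our subject is the Kuznecov-Weyl
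sum
\begin{equation}\label{Ndef}
N_\psi(\lambda)=\sum_{j:\,\lambda_j\le\lambda}\ \sum_k\psi(\lambda_j-\mu_k)\,
\bigl|\langle\gamma_H\phi_j,e_k\rangle_{L^2(H)}\bigr|^2 ,
\end{equation}
which measures the Fourier coefficients of $\gamma_H\phi_j$ at the edge
$\mu_k=\lambda_j+O(1)$. Zelditch \cite{Z22} denotes it by $N^1_{\psi,H}$.

For $Y=M$ or $H$, let $G^t_Y$ be the geodesic flow, and let $\Theta_Y$ be the
volume density in normal coordinates, so that $dV_Y=\Theta_Y(x,\exp_xz)\,dz$.
Vectors and covectors are identified by the metric. The Liouville measure on
$S^*H$ is $d\mu_L=dV_H(q)\,dS(\omega)$, and $G_H^t$ is called \emph{aperiodic}
if its periodic points form a $\mu_L$-null set. Our Fourier transform is
$\hat\psi(s)=\int\psi(x)e^{-isx}dx$. Throughout,
$$m=n-d,\qquad \kappa=\frac{n+d}{2}-1=d-1+\frac m2>0 .$$

\begin{theorem}\label{main}
Let $\hat\psi\in C_0^\infty((-r_0,r_0))$, where $r_0<\inj(M,g)$. Then
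\begin{equation}\label{oneterm}
N_\psi(\lambda)=C_{n,d}\,a^0(H,\psi)\,\lambda^{\frac{n+d}{2}}+R_\psi(\lambda),
\qquad R_\psi(\lambda)=O(\lambda^{\frac{n+d}{2}-1}),
\end{equation}
where $C_{n,d}=\frac{2}{n+d}(2\pi)^{-\frac{n+d}{2}-1}e^{i\pi(n-d)/4}$ and
\begin{equation}\label{a0}
a^0(H,\psi)=\int_{S^*H}\int_\R\hat\psi(s)\,(s+i0)^{-\frac{n-d}{2}}\,
\bigl(\Theta_M^{-\frac12}\Theta_H^{\frac12}\bigr)(q,\exp_qs\omega)\,ds\,d\mu_L .
\end{equation}
If $G^t_H$ is aperiodic, then
\begin{equation}\label{twoterm}
R_\psi(\lambda)=a^1(H,\psi)\,\lambda^{\frac{n+d}{2}-1}
+o(\lambda^{\frac{n+d}{2}-1}),
\end{equation}
where the constant $a^1(H,\psi)$ is given by \eqref{betal} and \eqref{a1}.
\end{theorem}

This is the main theorem of \cite{Z22} (Theorem 1.2 there), without its
assumptions of positivity and evenness on the test function. That theorem is
not true exactly as printed, and we have corrected it in two places.

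\begin{enumerate}
\item The coefficient \cite[(1.4)]{Z22} has $\Theta_H^{-1/2}$ where \eqref{a0}
has $\Theta_H^{1/2}$. The missing factor is the Jacobian of normal coordinates
on $H$. For $\Ss^d\subset\Ss^n$ we have
$\Theta_M^{-1/2}\Theta_H^{1/2}=(s/\sin s)^{m/2}$, so \eqref{a0} gives the
density $(\sin(s+i0))^{-m/2}$ stated in \cite[(1.8)]{Z22}. The printed exponent
does not when $d\ge2$.

\item The aperiodic statement \cite[(1.5)]{Z22} is \eqref{twoterm} with
$a^1=0$. In Section~\ref{TORUS} we show that it fails for coordinate subtori of
dimension $d\geq 2$ in the standard flat torus, with test functions satisfying
every hypothesis of \cite{Z22}. By \eqref{twoterm}, it holds precisely when
$a^1(H,\psi)$ vanishes.
\end{enumerate}

\subsection{Bounds on the jumps}
The second term in \eqref{twoterm} is continuous in $\lambda$, so the
applications to single eigenspaces in \cite{Z22} are unaffected.

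\begin{corollary}\label{jump}
For each $\epsilon>0$,
$$\sum_{j:\,\lambda_j=\lambda}\ \sum_{k:\,|\lambda-\mu_k|\le\epsilon}
|\langle\gamma_H\phi_j,e_k\rangle|^2=O(\lambda^{\frac{n+d}{2}-1}).$$
If $G_H^t$ is aperiodic, the sum is $o(\lambda^{\frac{n+d}{2}-1})$.
\end{corollary}

\subsection{The smoothed sums and an outline of the proof}
For $\hat\rho\in C_0^\infty(\R)$ and classical pseudo-differential operators
$A,B$ of order zero on $H$, put
\begin{equation}\label{smoothed}
N^{A,B}_{\psi,\rho}(\lambda)=\sum_{j,k}\rho(\lambda-\lambda_j)\,
\psi(\lambda_j-\mu_k)\,\langle\gamma_H\phi_j,Ae_k\rangle\,
\overline{\langle\gamma_H\phi_j,Be_k\rangle}.
\end{equation}
Thus $N^{I,I}_{\psi,\rho}=\rho*dN_\psi$. We fix $\delta$ with
$0<\delta<\min(1,\,r_0,\,\inj(M,g)-r_0)$.

\begin{theorem}\label{smooth}
Let $\hat\psi\in C_0^\infty((-r_0,r_0))$ and
$\hat\rho\in C_0^\infty((-\delta,\delta))$, and let $B$ have real principal
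symbol $b$. Then there is a complete expansion
$N^{B,B}_{\psi,\rho}(\lambda)\sim\lambda^\kappa\sum_{l\ge0}\beta_l\lambda^{-l}$
as $\lambda\to\infty$, with
\begin{equation}\label{beta0}
\beta_0=\frac{n+d}{2}\,C_{n,d}\,\hat\rho(0)\int_\R\hat\psi(s)\,
(s+i0)^{-\frac m2}\,w_b(s)\,ds,
\end{equation}
where
$$w_b(s)=\int_{S^*H}b(q,\omega)\,b(G_H^s(q,\omega))\,
\bigl(\Theta_M^{-\frac12}\Theta_H^{\frac12}\bigr)(q,\exp_qs\omega)\,d\mu_L .$$
\end{theorem}

The idea of the proof is as follows. We express \eqref{smoothed} through the
wave kernels of $M$ and $H$. Because $H$ is totally geodesic, the total phase
is \emph{linear} in the two times and in normal coordinates on $H$. Integration
in these variables is therefore the Fourier transform of a test function, and
it leaves an absolutely convergent integral over the frequencies. Once the
frequency normal to $H$ is measured in units of $\lambda^{1/2}$, the integrand
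is a smooth function of $\lambda^{-1/2}$. Taylor's formula gives the expansion,
and $(s+i0)^{-m/2}$ appears as a Gaussian integral.

The case $B=I$ and a Tauberian lemma give \eqref{oneterm}. For \eqref{twoterm},
we take $B$ to be a cutoff near the periodic orbits and apply the
Cauchy-Schwarz inequality.

\subsection{Background and earlier work}
Kuznecov sums on general compact manifolds, with a fixed function on $H$, were
introduced in \cite{Zel92}; a two-term formula for them is in \cite{WX22}.
Wyman, Xi and Zelditch \cite{WXZ20,WXZ21} treated the range
$\mu_k\simeq c\lambda_j$ with $c<1$ by the clean composition calculus.

The only earlier treatment of \eqref{Ndef} that we know is \cite{Z22}. There,
stationary phase in the times and radial frequencies leads to a phase that is
not clean on the diagonal of $H\times H$. This degeneracy is handled with a
model phase. The regularization at $s=0$ is confirmed by a separate positivity
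argument, and the density in the leading coefficient is computed from a second
parametrix. The single calculation of Section~\ref{MAINSECT} below replaces
these steps, which occupy Sections 3--5 of \cite{Z22}.

Several of our ingredients are not new. We start from the same phase as
\cite[Section 3]{Z22}. The scale $\lambda^{1/2}$ is the familiar one of
Gaussian beams, and the quadratic phase to which it leads is visible in the
model of \cite[Section 4]{Z22}. We keep two independent times, as in
\cite{WXZ20}. Lemma~\ref{WF} is a short form of the wave front calculations of
\cite{WXZ21,Z22}. Cutting out the periodic orbits is the method of
Duistermaat-Guillemin and Ivrii \cite{DG75,I80}, \cite[Section 29.1]{Ho}, which
is also used in \cite{Z22}. Lemma~\ref{taub} is a standard Tauberian theorem
\cite[Appendix B]{SV}, and we include a proof.

We quote without proof only the short time parametrix (Lemma~\ref{param}), the
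wave front set of the wave kernel, and the basic calculus of
pseudo-differential operators and wave front sets. No result of
\cite{Z22,WXZ20,WXZ21} is used.

\section{Geodesic geometry and wave front sets}

Let $\pi_H:T_q^*M\to T_q^*H$ be the orthogonal projection. Since $H$ is totally
geodesic,
\begin{equation}\label{TG}
G_M^t=G_H^t\ \text{ on } S^*H,\qquad \exp^M_q=\exp_q^H\ \text{ on } T_qH .
\end{equation}
In particular $\inj(H)\ge\inj(M)$.

Let $U_Y(t)=e^{it\sqrt{-\Delta_Y}}$. Fourier inversion in \eqref{smoothed}
gives
\begin{equation}\label{fourier}
N^{A,B}_{\psi,\rho}(\lambda)=\frac1{(2\pi)^2}\iint\hat\rho(s-t)\,\hat\psi(s)\,
e^{-i\lambda(t-s)}\,S^{A,B}(t,s)\,dt\,ds,
\end{equation}
where
\begin{equation}\label{S}
S^{A,B}(t,s)=\int_{H\times H}U_M(t,q,q')\,\overline{(AU_H(s)B^*)(q,q')}\,
dV_H(q)\,dV_H(q').
\end{equation}
This is a distribution on $\R^2$: after integration against a test function of
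$(t,s)$, the eigenfunction expansion of the integrand converges in $C^\infty$.

\begin{lemma}\label{WF}
Let $\hat\rho,\hat\psi\in C_0^\infty(\R)$. Let $K_\rho\subset S^*H$ be the set
of points fixed by $G_H^u$ for some $u\in\supp\hat\rho$. If the microsupport of
$A$ is disjoint from $K_\rho$, then
$N^{A,I}_{\psi,\rho}(\lambda)=O(\lambda^{-\infty})$.
\end{lemma}

\begin{proof}
The wave front set of the kernel of $U_Y$ is \cite[Section 1]{DG75}
$$\{(t,|\xi|;\ x,\xi;\ x',-\xi'):\ \xi\ne0,\ (x',\xi')=G_Y^t(x,\xi)\}.$$
For $AU_H$, the point $(x,\xi)$ must also lie in the microsupport of $A$. The
distribution $S^{A,I}$ is obtained from $U_M\otimes\overline{AU_H}$ by
restricting the space variables and then integrating them out. The restriction
is permitted because the covector $(\tau,\sigma)$ dual to $(t,s)$ never
vanishes on the wave front set of the tensor product.

Suppose that $(t,s;1,-1)\in\mathrm{WF}(S^{A,I})$. By
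\cite[Theorems 8.2.4, 8.2.9, 8.2.12]{Ho}, there are $q,q'\in H$ and \emph{unit}
covectors $\xi,\xi',\eta,\eta'$, with $(q,\eta)$ in the microsupport of $A$,
such that
$$G_M^t(q,\xi)=(q',\xi'),\qquad G_H^s(q,\eta)=(q',\eta'),\qquad
\pi_H\xi=\eta,\qquad\pi_H\xi'=\eta' .$$
A covector whose projection has the same length equals its projection. Hence
$\xi=\eta$ and $\xi'=\eta'$, and \eqref{TG} gives
$G_H^{s-t}(q,\eta)=(q,\eta)$. The hypothesis on $A$ then forces
$s-t\notin\supp\hat\rho$.

So the direction $(1,-1)$ does not occur in the wave front set of the compactly
supported distribution $\hat\rho(s-t)\hat\psi(s)S^{A,I}(t,s)$. Its Fourier
transform at $(\lambda,-\lambda)$ therefore decays rapidly, and the lemma
follows from \eqref{fourier}.
\end{proof}

\section{Proof of Theorem \ref{smooth} by rescaling the frequencies}
\label{MAINSECT}

\subsection{The short time parametrix}
We use the following standard description of the wave kernel.

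\begin{lemma}\label{param}
Let $Y$ be a compact Riemannian manifold and let $r<r'<\inj(Y)$. Let $B$ be a
classical pseudo-differential operator of order zero on $Y$ with real principal
symbol $b$. For $|t|<r$, and modulo a smooth function of $(t,x,x')$, the kernel
of $BU_Y(t)B^*$ is supported in $\operatorname{dist}(x,x')\le r'$ and is given
at $x'=\exp_xz$, $|z|<\inj(Y)$, by
$$(2\pi)^{-\dim Y}\int_{T_x^*Y}e^{it|\xi|-i\langle z,\xi\rangle}\,
a(t,x,z,\xi)\,d\xi .$$
Here $a$ is a classical symbol of order zero, supported in $|z|\le r'$. For
$|\omega|=1$ its principal part satisfies
\begin{equation}\label{princ}
a^0(t,x,t\omega,\omega)=b(x,\omega)\,b(G_Y^t(x,\omega))\,
\Theta_Y^{-\frac12}(x,\exp_xt\omega).
\end{equation}
\end{lemma}

For $B=I$ this is the positive frequency part of Hadamard's parametrix for
$2\cos t\sqrt{-\Delta_Y}$ (\cite{Be}, \cite[Section 17.4]{Ho}). A direct
construction in this form is in \cite[Section 3]{CH15}. Composition with $B$
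and $B^*$ keeps the phase. On the critical set $z=t\xi/|\xi|$, it multiplies
the principal amplitude by the values of $b$ at the two ends of the geodesic
(\cite[Section 18]{Sh}, \cite[Section 25.2]{Ho}).

\subsection{Integration in space and time}
On the support of $\hat\rho(s-t)\hat\psi(s)$ we have $|t|,|s|<r:=r_0+\delta$.
Choose $r'$ with $r<r'<\inj(M)$. Apply Lemma~\ref{param} to $U_M(t)$ and to
$BU_H(s)B^*$, and call the amplitudes $a_M$ and $a_H$.

The smooth errors contribute $O(\lambda^{-\infty})$ to \eqref{fourier}. Indeed,
if one factor in \eqref{S} is smooth, then integrating in its time variable
produces a test function that is $O(\lambda^{-\infty})$ with all its
derivatives. This test function is paired with the other factor, which is a
fixed distribution.

In the remaining term, the support of $a_H$ allows us to write $q'=\exp_qz$
with $z\in T_qH$ and $|z|\le r'$. By \eqref{TG}, the same $z$ occurs in the
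parametrix on $M$. The total phase is therefore
$tp_1-sp_2-\langle z,p_3\rangle$, where
\begin{equation}\label{p}
p=(p_1,p_2,p_3)=(|\xi|-\lambda,\ |\eta|-\lambda,\ \pi_H\xi-\eta),
\qquad \xi\in T_q^*M,\ \ \eta\in T_q^*H .
\end{equation}
Suppressing $q$ from the notation, define the total amplitude and its Fourier
transform by
\begin{align*}
\alpha(t,s,z;\xi,\eta)&=\hat\rho(s-t)\,\hat\psi(s)\,a_M(t,q,z,\xi)\,
\overline{a_H(s,q,z,\eta)}\;\Theta_H(q,\exp_qz),\\
\acal(p;\xi,\eta)&=\int e^{i(tp_1-sp_2-\langle z,p_3\rangle)}\,
\alpha(t,s,z;\xi,\eta)\,dt\,ds\,dz .
\end{align*}
The factor $\Theta_H$ comes from $dV_H(q')$. As a function of $(t,s,z)$, the
amplitude $\alpha$ stays in a bounded subset of $C_0^\infty$. Hence $\acal$ is
a Schwartz function of $p$, uniformly in $(q,\xi,\eta)$. With $p$ given by
\eqref{p}, we obtain
\begin{equation}\label{abs}
N^{B,B}_{\psi,\rho}(\lambda)=(2\pi)^{-n-d-2}\int_H\int_{T_q^*H}\int_{T_q^*M}
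\acal(p;\xi,\eta)\,d\xi\,d\eta\,dV_H(q)+O(\lambda^{-\infty}).
\end{equation}
This integral converges absolutely. The change in the order of integration is
justified by cutting off large $\xi$ and $\eta$ and using dominated
convergence.

\subsection{The asymptotic expansion}
Let $\lambda\ge1$ and $h=\lambda^{-1/2}$. In \eqref{abs} substitute
$$\eta=(\lambda+y)\,\omega,\qquad \xi=\lambda\omega+\zeta+\lambda^{1/2}v,$$
where $\omega\in S_q^*H$, $y>-\lambda$, $\zeta\in T_q^*H$, and $v$ is conormal
to $H$. (If $d=1$, then $dS$ is counting measure on two points.) Write
$X=(y,\zeta,v)\in\R^{n+1}$. Then
$$d\xi\,d\eta=\lambda^\kappa\,(1+h^2y)^{d-1}\,dX\,dS(\omega),$$
which accounts for the order of growth. Put $\xi_h=\omega+hv+h^2\zeta$ and
$\eta_h=(1+h^2y)\omega$. Then \eqref{abs} becomes
\begin{equation}\label{rescaled}
N^{B,B}_{\psi,\rho}(\lambda)=(2\pi)^{-n-d-2}\,\lambda^\kappa
\int_{S^*H}\int_{y>-\lambda}F(h,X)\,dX\,d\mu_L+O(\lambda^{-\infty}),
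\end{equation}
where
\begin{equation}\label{F}
\begin{aligned}
F(h,X)&=(1+h^2y)^{d-1}\,\acal(p;\,h^{-2}\xi_h,\,h^{-2}\eta_h),\\
p&=\Bigl(\frac{2\langle\omega,\zeta\rangle+|v|^2+h^2|\zeta|^2}{1+|\xi_h|},
\ \ y,\ \ \zeta-y\omega\Bigr).
\end{aligned}
\end{equation}
All the estimates below are uniform in $(q,\omega)$.

The main observation is that decay in $p$ implies decay in $X$:
\begin{equation}\label{proper}
|X|\le C(1+|p|),\qquad\text{with $C$ independent of }\lambda\geq 1 .
\end{equation}
Indeed, $|y|\le|p|$ and $|\zeta|\le2|p|$. Since $|\pi_H\xi|\ge\lambda-|\zeta|$,
we have $|\xi|-|\pi_H\xi|\le3|p|$, and so
$$\lambda|v|^2=(|\xi|-|\pi_H\xi|)(|\xi|+|\pi_H\xi|)\le6|p|(\lambda+|p|).$$
This proves \eqref{proper}. It follows that $|F|\le C_N(1+|X|)^{-N}$ for all
$N$. In particular, the region $h|X|>\frac14$ contributes
$O(\lambda^{-\infty})$ to \eqref{rescaled}.

Now consider the set $\Omega=\{(h,X):|h|\le1,\ |h||X|\le\frac14\}$. On it,
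$\xi_h$ and $\eta_h$ lie within $\frac12$ of $\omega$. If $a$ is a classical
symbol of order zero, then $a(h^{-2}\xi)$ is a smooth function of
$h^2\in[0,1]$ and $\xi\ne0$, equal to $a^0(\xi)$ at $h=0$. Hence \eqref{F}
defines a smooth function on all of $\Omega$, and
\begin{equation}\label{parity}
F(-h,y,\zeta,-v)=F(h,y,\zeta,v).
\end{equation}
The bound \eqref{proper} extends to $h\le0$ by this symmetry and by continuity.
On $\Omega$, all $h$-derivatives of $p$, $\xi_h$ and $\eta_h$ are bounded by
powers of $1+|X|$. Every derivative of
$\acal(p;h^{-2}\tilde\xi,h^{-2}\tilde\eta)$ in $(p,h,\tilde\xi,\tilde\eta)$
decays rapidly in $p$, uniformly for $|h|\le1$ and for
$\tilde\xi,\tilde\eta$ within $\frac12$ of $\omega$. The chain rule and
\eqref{proper} therefore give
$$|\partial_h^lF(h,X)|\le C_{l,N}(1+|X|)^{-N}\quad\text{on }\Omega,
\qquad\text{for all } l,N .$$
If $(h,X)\in\Omega$, then the segment from $(0,X)$ to $(h,X)$ lies in $\Omega$.
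So Taylor's formula yields, for every $L$,
$$\int_{h|X|\le1/4}F(h,X)\,dX=\sum_{l<L}\frac{h^l}{l!}
\int_{\R^{n+1}}\partial_h^lF(0,X)\,dX+O(h^L).$$
For odd $l$ the integrand on the right is odd in $v$, by \eqref{parity}, and
the integral vanishes. This proves the expansion in Theorem~\ref{smooth}, with
\begin{equation}\label{betal}
\beta_l=\frac{(2\pi)^{-n-d-2}}{(2l)!}\int_{S^*H}\int_{\R^{n+1}}
\partial_h^{2l}F(0,X)\,dX\,d\mu_L .
\end{equation}

\subsection{The leading coefficient}
At $h=0$ we have $p_1=\langle\omega,\zeta\rangle+\frac12|v|^2$. Hence
$$F(0,X)=\int e^{\frac i2t|v|^2}\,e^{i\langle\zeta,\,t\omega-z\rangle}\,
e^{iy(\langle z,\omega\rangle-s)}\,\alpha^0(t,s,z;\omega,\omega)\,dt\,ds\,dz,$$
where $\alpha^0$ is formed from the principal parts of $a_M$ and $a_H$. For
fixed $t$, the map $(z,s)\mapsto(t\omega-z,\langle z,\omega\rangle-s)$
preserves Lebesgue measure and vanishes only at $z=t\omega$, $s=t$. Fourier
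inversion in $(\zeta,y)$ therefore gives
$$\int F(0,X)\,d\zeta\,dy=(2\pi)^{d+1}\int_\R e^{\frac i2s|v|^2}\,
\alpha^0(s,s,s\omega;\omega,\omega)\,ds .$$
By \eqref{princ}, the integral of $\alpha^0(s,s,s\omega;\omega,\omega)$ over
$S^*H$ is $\hat\rho(0)\hat\psi(s)w_b(s)$. Thus
$$\beta_0=(2\pi)^{-n-1}\hat\rho(0)\int_{\R^m}\int_\R e^{\frac i2s|v|^2}\,
\hat\psi(s)\,w_b(s)\,ds\,dv .$$
The inner integral decays rapidly in $v$. We may therefore insert
$e^{-\epsilon|v|^2/2}$, integrate first in $v$, and let $\epsilon\downarrow0$.
Since
$$\int_{\R^m}e^{\frac i2(s+i\epsilon)|v|^2}dv
=(2\pi)^{\frac m2}\,e^{i\pi m/4}\,(s+i\epsilon)^{-\frac m2},$$
we obtain \eqref{beta0}. This completes the proof of Theorem~\ref{smooth}.
\qed

\section{Long times in the aperiodic case}

We first fix some auxiliary functions. Take an even function $\theta\ge0$ in
$C_0^\infty((-\frac\delta2,\frac\delta2))$ with $\int\theta=1$. Let $\rho_0$ be
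the multiple of $\hat\theta^2$ with integral $1$. Then $\rho_0$ and
$\hat\rho_0$ are even and non-negative,
$\supp\hat\rho_0\subset(-\delta,\delta)$, and $\rho_0\ge c>0$ on $[-1,1]$. For
a bounded, rapidly decreasing function $f$, put
$$f^\sharp(x)=c^{-1}\sum_{l\in\Z}\Bigl(\sup_{[l,l+1]}|f|\Bigr)\rho_0(x-l).$$
Then $f^\sharp$ is a Schwartz function, $f^\sharp\ge|f|$, and the Fourier
transform of $f^\sharp$ is supported in $\supp\hat\rho_0$.

\begin{proposition}\label{long}
Suppose that $G_H^t$ is aperiodic, $\psi\ge0$, and
$\hat\psi\in C_0^\infty((-r_0,r_0))$. Then
$\chi*dN_\psi(\lambda)=o(\lambda^\kappa)$ whenever
$\hat\chi\in C_0^\infty(\R\setminus\{0\})$.
\end{proposition}

\begin{proof}
The set $K_\chi$ of Lemma~\ref{WF} is compact, invariant under the flow, and of
measure zero. Given $\epsilon>0$, choose a real $b_0\in C^\infty(S^*H)$ with
$b_0=1$ near $K_\chi$ and $\|b_0\|_{L^2}\le\epsilon$. Average it along the
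flow:
$$b=\int_\R\theta(u)\;b_0\circ G_H^u\,du .$$
By compactness and invariance, $b=1$ near $K_\chi$. The flow preserves $\mu_L$,
and $b\circ G^s_H=\int\theta(u-s)\,b_0\circ G_H^u\,du$. Hence
$\|\partial_s^l(b\circ G_H^s)\|_{L^2}\le\|\theta^{(l)}\|_{L^1}\,\epsilon$ for
all $l\geq0$, and therefore
\begin{equation}\label{small}
|\partial_s^lw_b(s)|\le C_l\,\epsilon^2\qquad(|s|\le r_0),
\end{equation}
with $C_l$ independent of $\epsilon$.

Choose $B$ with principal symbol $b$ such that the microsupport of $I-B$ is
disjoint from $K_\chi$. By Lemma~\ref{WF},
$\chi*dN_\psi=N^{B,I}_{\psi,\chi}+O(\lambda^{-\infty})$. By the Cauchy-Schwarz
inequality in \eqref{smoothed},
$$\bigl|N^{B,I}_{\psi,\chi}(\lambda)\bigr|^2\le
N^{B,B}_{\psi,\chi^\sharp}(\lambda)\;N^{I,I}_{\psi,\chi^\sharp}(\lambda).$$
Theorem~\ref{smooth} applies to both factors. The distribution $(s+i0)^{-m/2}$
has finite order, so by \eqref{small} the leading coefficient of the first
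factor is $O(\epsilon^2)$. Thus
$\limsup_{\lambda\to\infty}\lambda^{-\kappa}|\chi*dN_\psi(\lambda)|\le
C\epsilon$, where $C$ does not depend on $\epsilon$.
\end{proof}

\section{A Tauberian lemma and the proofs of Theorem \ref{main} and
Corollary \ref{jump}}

\begin{lemma}\label{taub}
Let $N$ be a non-decreasing, right continuous function of polynomial growth
that vanishes for $\lambda<0$. If $\rho_0*dN(\lambda)=O(\lambda^\kappa)$, then
$N-\rho_0*N=O(\lambda^\kappa)$. If in addition
$\chi*dN(\lambda)=o(\lambda^\kappa)$ whenever
$\hat\chi\in C_0^\infty(\R\setminus\{0\})$, then
$N-\rho_0*N=o(\lambda^\kappa)$.
\end{lemma}

\begin{proof}
For $\lambda\ge1$, define a positive measure $\nu_\lambda$ by
$\int f\,d\nu_\lambda=\lambda^{-\kappa}(f*dN)(\lambda)$. Since $\rho_0\ge c$ on
$[-1,1]$, the first hypothesis gives $dN([x,x+1])\le C(1+|x|)^\kappa$. Hence
\begin{equation}\label{unit}
\nu_\lambda([x,x+1])\le C'(1+|x|/\lambda)^\kappa\qquad(x\in\R).
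\end{equation}
Now $\lambda^{-\kappa}(N-\rho_0*N)(\lambda)=\int E\,d\nu_\lambda$, where
$E=\mathbf 1_{[0,\infty)}-\rho_0*\mathbf 1_{[0,\infty)}$ is bounded and rapidly
decreasing. The first assertion follows from \eqref{unit}.

For the second, note that every sequence $\lambda\to\infty$ has a subsequence
along which $\nu_\lambda$ converges vaguely to a measure $\nu$, and that
$\sup_x\nu([x,x+1])<\infty$. By \eqref{unit},
$\int f\,d\nu_\lambda\to\int f\,d\nu$ for every bounded, rapidly decreasing $f$
that is continuous $\nu$-almost everywhere. The second hypothesis thus says
that $\hat\nu$ is supported at $0$. So $\nu$ has a polynomial density, which
must be constant. Since $E$ is continuous and odd away from $0$, we conclude
that $\int E\,d\nu_\lambda\to\int E\,d\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\beta_0,\beta_1$ be the coefficients in Theorem~\ref{smooth} for $B=I$ and
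$\rho=\rho_0$. Then $\beta_0/(\kappa+1)=C_{n,d}\,a^0(H,\psi)$, and we set
\begin{equation}\label{a1}
a^1(H,\psi)=\beta_1/\kappa .
\end{equation}
Since $\kappa>0$, integrating the expansion of $\rho_0*dN_\psi$ gives
$$\rho_0*N_\psi(\lambda)=C_{n,d}\,a^0(H,\psi)\,\lambda^{\kappa+1}
+a^1(H,\psi)\,\lambda^\kappa+o(\lambda^\kappa).$$
It remains to estimate $N_\psi-\rho_0*N_\psi$, which is linear in $\psi$. By
taking real and imaginary parts and writing
$\psi=(\psi+\psi^\sharp)-\psi^\sharp$, we may assume that $\psi\ge0$. Then
$N_\psi$ is non-decreasing, and the first part of Lemma~\ref{taub} gives
\eqref{oneterm}. If $G_H^t$ is aperiodic, Proposition~\ref{long} and the second
part of the lemma give \eqref{twoterm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{jump}]
Take $\psi=(\mathbf 1_{[-\epsilon,\epsilon]})^\sharp$. The sum is at most
$N_\psi(\lambda)-N_\psi(\lambda-0)=R_\psi(\lambda)-R_\psi(\lambda-0)$. Now use
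\eqref{oneterm}, or \eqref{twoterm} in the aperiodic case.
\end{proof}

\section{Appendix: the second term on flat tori}\label{TORUS}

We show by a direct calculation that $a^1$ cannot be dropped from
\eqref{twoterm}. Let $M=\R^n/2\pi\Z^n$ and $H=(\R^d/2\pi\Z^d)\times\{0\}$, with
$2\le d<n$. This pair is used in \cite[Section 2.2]{WXZ20} to check the case
$c<1$. Here $\inj(M)=\pi$, and $G_H^t$ is aperiodic because only countably many
directions are periodic. Write $\xi'=\pi_H\xi$. In the bases of exponentials,
$$\rho_0*dN_\psi(\lambda)=(2\pi)^{-m}\sum_{\xi\in\Z^n}f_\lambda(|\xi|,|\xi'|),
\qquad f_\lambda(\tau,\mu)=\rho_0(\lambda-\tau)\,\psi(\tau-\mu).$$

The sum may be replaced by an integral, with error $O(\lambda^{-\infty})$. To
see this, consider the Schwartz function
$$\sum_{\pm,\pm}f_\lambda(\pm|\xi|,\pm|\xi'|)=\frac1{\pi^2}\iint
\hat\rho_0(s-t)\,\hat\psi(s)\,e^{-i\lambda(t-s)}\cos(t|\xi|)\cos(s|\xi'|)
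\,dt\,ds .$$
Since $|t|+|s|<2\pi$, finite propagation speed shows that its Fourier transform
is supported in $|x|<2\pi$. By Poisson summation, its sum over $\Z^n$ equals
its integral over $\R^n$. The three terms on the left that contain a minus sign
are $O((\lambda+|\xi|)^{-\infty})$, so they may be discarded.

In the variables $\tau=|\xi|$ and $u=|\xi|-|\xi'|$, we therefore have
$$\rho_0*dN_\psi(\lambda)=c_{n,d}\int_0^\infty\rho_0(\lambda-\tau)D(\tau)\,d\tau
+O(\lambda^{-\infty}),\qquad c_{n,d}=(2\pi)^{-m}|\Ss^{d-1}||\Ss^{m-1}|,$$
where
\begin{align*}
D(\tau)&=\tau^\kappa\int_0^\tau\psi(u)\,(2u)^{\frac m2-1}
\Bigl(1-\frac u\tau\Bigr)^{d-1}\Bigl(1-\frac u{2\tau}\Bigr)^{\frac m2-1}du\\
&=\tau^\kappa\int_0^\infty\psi(u)\,(2u)^{\frac m2-1}
\Bigl(1-\frac{n+3d-6}{4}\,\frac u\tau\Bigr)du+O(\tau^{\kappa-2})
\qquad(\tau\to\infty).
\end{align*}
Since $\rho_0$ is even and has integral $1$, convolution with it leaves these
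two terms unchanged. Hence
$$a^1(H,\psi)=-\,\frac{(n+3d-6)\,c_{n,d}}{8\kappa}
\int_0^\infty\psi(u)\,(2u)^{\frac m2}\,du .$$
This is strictly negative for $\psi=\rho_0$. For that choice both $\psi$ and
$\hat\psi$ are even and non-negative, and $\supp\hat\psi\subset(-r_0,r_0)$. So
$R_\psi(\lambda)$ is not $o(\lambda^{\frac{n+d}{2}-1})$, already for $n=3$ and
$d=2$.

\end{document}
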